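\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\core}{Core}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\perm}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Random generation and Sylow subgroups]{A short proof of the bound on the expected number of random elements to generate a finite group with $d$-generated Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lucchini proved that a finite group with $d$-generated Sylow subgroups is generated, on average, after at most $d+\eta$ random draws, where $\eta\sim 2.875065$. We give a shorter proof. It counts maximal subgroups one chief factor at a time, by restricting derivations to a Sylow subgroup, and it needs neither crowns nor the Guralnick--Hoffman bound on first cohomology.
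\end{abstract}

\maketitle

\section{Introduction}

A theorem of Guralnick \cite{rg} and Lucchini \cite{al}, dating from 1989, says that $d+1$ elements suffice to generate a finite group whose Sylow subgroups are $d$-generated. Lucchini \cite{luc} later showed that random elements do almost as well. This note simplifies the proof of that result.

Draw independent, uniformly distributed elements $x_1,x_2,\dots$ from a nontrivial finite group $G$. Write $\tau_G$ for the first $k$ such that $\langle x_1,\dots,x_k\rangle=G$, and $e(G)$ for the mean of $\tau_G$.

\begin{thm}[Lucchini \cite{luc}]\label{main}
If every Sylow subgroup of the finite group $G$ is $d$-generated, then
$$e(G)\leq d+\eta,\qquad\text{where}\qquad \eta=\frac52+\sum_{p\geq 3}\frac{1}{(p-1)^2}\sim 2.875065$$
and $p$ runs over the odd primes.
\end{thm}

For abelian groups the best constant is $2.11846\dots$, by work of Pomerance \cite{pom}. For arbitrary groups it is $\kappa\sim 2.752395$. This was found by Lucchini and Moscatiello \cite{lm}, whose proof builds on the lemmas of \cite{luc}. Applications of Theorem \ref{main} to permutation groups and to profinite groups are given in \cite{luc}.

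As in \cite{luc}, we start from the union bound over maximal subgroups. In that paper the maximal subgroups associated with abelian chief factors are sorted by index and by the isomorphism type of an irreducible module. They are then counted using crowns, endomorphism fields, the cohomology bound of Guralnick and Hoffman \cite{guho} (which depends on the classification of the finite simple groups), and a vanishing theorem for soluble groups. Three further lemmas add up the contributions of the different indices.

All of this can be replaced by two observations. Let $d_p(G)$ be the minimal number of generators of a Sylow $p$-subgroup of $G$. First, a minimal normal $p$-subgroup $N$ has at most $|N|^{d_p(G)}$ complements, whatever its module structure. Second, each non-Frattini factor of a chief series can be given its own label $(p,s)$, with $p$ a prime and $1\leq s\leq d$, and the contribution of the factor is bounded in terms of its label alone. Summing over all labels is a geometric series for each prime, and the total is less than $\eta-2$.

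For soluble groups the resulting proof is elementary. For nonabelian chief factors we quote three results, listed in Section \ref{proofs}, on which \cite{luc} also depends. In particular we do not avoid the classification, which enters through a bound on core-free maximal subgroups. A closing remark shows that the same lemmas give the optimal constant $\kappa$.

Several ingredients are not new. Lemma \ref{drop} and its proof are essentially those of \cite[Lemma 4]{luc}. Restricting derivations to a Sylow subgroup is a classical device of Gasch\"utz \cite{g1}. Working down a chief series also goes back to Gasch\"utz \cite{g2}; see \cite{hq} for a recent use. The count of cores in Lemma \ref{nonab} adapts an argument of Lubotzky \cite{lub}. What we contribute is the way these are combined, through Lemma \ref{ab} and the labels.

\section{Proof of the main result}\label{proofs}

All groups are finite. Besides $d_p(G)$, we use the following notation, where $N$ is a minimal normal subgroup of $G$.
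\begin{itemize}
\item $\beta(G)$ counts the nonabelian factors of a chief series of $G$.
\item $p(N)$ is the prime dividing $|N|$ if $N$ is abelian, and $p(N)=2$ otherwise.
\item $\mu_{G,N}(k)=\sum_M |G:M|^{-k}$, where $M$ runs over the maximal subgroups of $G$ not containing $N$. It is zero if $N\leq\frat G$.
\end{itemize}
Apart from textbook group theory, we need three results.
\begin{enumerate}
\item[(A)] A nonabelian simple group has even order \cite{ft}.
\item[(B)] (Tate; see \cite[IV.4.7]{hup}.) If $N\unlhd G$, $P$ is a Sylow $p$-subgroup of $G$ and $P\cap N\leq\frat P$, then $N$ is $p$-nilpotent.
\item[(C)] (Pyber; see \cite[Theorem 1.3]{lub}.) A finite group has at most $n^2$ core-free maximal subgroups of index $n$.
\end{enumerate}
We apply (C) only to primitive groups with nonabelian socle. In \cite{luc} it is used through \cite[Claim 2.4]{lub}.

\begin{lemma}\label{drop}
Let $N\not\leq\frat G$ be a minimal normal subgroup of $G$, and let $p=p(N)$.
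\begin{enumerate}
\item $d_p(G/N)<d_p(G)$.
\item If $N$ is nonabelian, then $1\leq\beta(G)\leq d_2(G)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Burnside's basis theorem, it suffices to find a Sylow $p$-subgroup $P$ of $G$ with $P\cap N\not\leq\frat P$. If $N$ is abelian, a maximal subgroup not containing $N$ is a complement to $N$. Take a Sylow $p$-subgroup $Q$ of this complement and put $P=NQ$. Since $Q\neq P$, we have $N\not\leq\frat P$. If $N$ is nonabelian, it is not $2$-nilpotent by (A), so (B) applies.

(2) Along a chief series $G=G_0>\dots>G_m=1$ the numbers $d_2(G/G_i)$ never decrease. Nonabelian factors are non-Frattini, so by (1) these numbers increase whenever $G_{i-1}/G_i$ is nonabelian. At the first such $i$ we already have $d_2(G/G_i)\geq 2$, because a group with a cyclic Sylow $2$-subgroup is $2$-nilpotent \cite[IV.2.8]{hup}.
\end{proof}

\begin{lemma}\label{ab}
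Let $N$ be a minimal normal $p$-subgroup of $G$, and let $k>s=d_p(G)$. Then
$$\mu_{G,N}(k)\leq\begin{cases}p^{s-k}&\text{if $p$ is odd,}\\ 2^{s-1-k}&\text{if $p=2$.}\end{cases}$$
\end{lemma}

\begin{proof}
The maximal subgroups not containing $N$ are complements to $N$, of index $|N|$. We may assume that there is one, say $H$. Write $N$ additively. The complements correspond bijectively to the elements of $\der(H,N)$, the group of maps $\delta\colon H\to N$ with $\delta(xy)=\delta(x)+x\cdot\delta(y)$.

Let $Q$ be a Sylow $p$-subgroup of $H\cong G/N$. By Lemma \ref{drop}, $Q$ can be generated by $s-1$ elements, so the restriction map $\der(H,N)\to\der(Q,N)$ has at most $|N|^{s-1}$ values. An element $\delta$ of its kernel is constant on each coset $yQ$. Put $v=\sum_{yQ\in H/Q}\delta(y)$. For every $x\in H$,
$$v=\sum_{yQ\in H/Q}\delta(xy)=|H:Q|\,\delta(x)+x\cdot v.$$
Since $|H:Q|$ is prime to $p$, the element $v\in N$ determines $\delta$. Thus the kernel has order at most $|N|$, and it is trivial if $N$ is central.

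Hence there are at most $|N|^s$ complements, and $\mu_{G,N}(k)\leq|N|^{s-k}\leq p^{s-k}$. If $p=2$ and $|N|\geq 4$, then $|N|^{s-k}\leq 4^{s-k}\leq 2^{s-1-k}$. If $|N|=2$, then $N$ is central, so there are at most $2^{s-1}$ complements and again $\mu_{G,N}(k)\leq 2^{s-1-k}$.
\end{proof}

\begin{lemma}\label{nonab}
Let $N$ be a nonabelian minimal normal subgroup of $G$, let $s=d_2(G)$ and let $k\geq 4$. Then
$$\mu_{G,N}(k)\leq (s-1)\sum_{n\geq 5}n^{2-k}.$$
\end{lemma}

\begin{proof}
Let $M$ be a maximal subgroup not containing $N$, and let $K=\core_G(M)$. The primitive group $G/K$ has the minimal normal subgroup $NK/K\cong_G N$. So it is insoluble, and $|G:M|\geq 5$. It has at most one other minimal normal subgroup, which is then nonabelian too \cite[Theorem 1.1.7]{be}. Its socle therefore has trivial centralizer, that is,
$$K=C_G(N)\cap C_G(X)$$
for some nonabelian chief factor $X$ of $G$, possibly $X=N$. By the Jordan--H\"older theorem and Lemma \ref{drop}, this leaves at most $\beta(G)\leq s-1$ possibilities for $K$. By (C), each of them is the core of at most $n^2$ maximal subgroups of index $n$.
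\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a chief series $G=G_0>\dots>G_m=1$, and put $N_i=G_{i-1}/G_i$ and $\mu_i=\mu_{G/G_i,N_i}$. Let $I$ be the set of indices $i$ with $N_i\not\leq\frat(G/G_i)$. Each maximal subgroup $M$ of $G$ contains $G_i$ but not $G_{i-1}$ for exactly one $i$, and this $i$ lies in $I$. Moreover $\tau_G>k$ precisely when some maximal subgroup contains $x_1,\dots,x_k$. Hence
\begin{equation}\label{union}
e(G)=\sum_{k\geq 0}P(\tau_G>k)\leq d+2+\sum_{i\in I}\ \sum_{k\geq d+2}\mu_i(k).
\end{equation}

Give $i\in I$ the label $(p,s)$, where $p=p(N_i)$ and $s=d_p(G/G_i)$. Then $1\leq s\leq d$. \emph{No label is used twice}: if $i<j$ in $I$ have the same prime $p$, then Lemma \ref{drop} gives
$$d_p(G/G_i)\leq d_p(G/G_{j-1})<d_p(G/G_j).$$
We claim that, if $i$ has label $(p,s)$, then
$$\sum_{k\geq d+2}\mu_i(k)\leq\begin{cases}p^{s-d-1}/(p-1)&\text{if $p$ is odd,}\\ 2^{s-d-2}&\text{if $p=2$.}\end{cases}$$
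For abelian $N_i$, this is Lemma \ref{ab} summed over $k$. For nonabelian $N_i$ we have $2\leq s\leq d$ by Lemma \ref{drop}. Lemma \ref{nonab} and the inequality $s-1\leq 2^{s-2}$ then bound the sum by
$$(s-1)\sum_{n\geq 5}\frac{n^{2-d}}{n(n-1)}\leq 2^{s-2}\,2^{2-d}\sum_{n\geq 5}\frac{1}{n(n-1)}=2^{s-d-2}.$$
This proves the claim. Summing over all possible labels in (\ref{union}), we get
\begin{equation}\label{final}
\begin{aligned}
e(G)&\leq d+2+\sum_{s=1}^d 2^{s-d-2}+\sum_{p\geq 3}\sum_{s=1}^d\frac{p^{s-d-1}}{p-1}\\
&\leq d+2+\frac{1-2^{-d}}{2}+\sum_{p\geq 3}\frac{1}{(p-1)^2}=d+\eta-2^{-d-1}.
\end{aligned}
\end{equation}
In particular $e(G)\leq d+\eta$.
\end{proof}

\begin{rem}
Multiplying over the labels, instead of adding, recovers the optimal bound $e(G)\leq d+\kappa$ of \cite{lm}, where
$$\kappa=2+\sum_{j\geq 2}\Big(1-\frac{1}{1-2^{-j}}\prod_{n\geq j}\zeta(n)^{-1}\Big)\sim 2.752395$$
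and $\zeta$ is the Riemann zeta function. If $d\leq 2$, then (\ref{final}) already gives $e(G)<d+2.7501$. So let $d\geq 3$ and $k=d+j$ with $j\geq 2$. As $k\geq 5$, the bound of Lemma \ref{nonab} is at most $2^{s-2}\,5^{4-k}/4\leq 2^{s-1-k}$. Thus the estimates of Lemma \ref{ab} hold for $\mu_i(k)$ for every $i\in I$.

If $N\unlhd G$, a maximal subgroup $M$ not containing $N$ meets each coset of $N$ in a proportion $1/|G:M|$ of its elements. Hence, given that $x_1,\dots,x_k$ generate $G$ modulo $G_{i-1}$, they generate $G$ modulo $G_i$ with probability at least $1-\mu_i(k)$ (compare \cite[Lemma 2.1]{hq}). Since the labels are distinct,
$$P(\tau_G\leq k)\geq\prod_{s=1}^d\Big((1-2^{s-1-k})\prod_{p\geq 3}(1-p^{s-k})\Big)\geq\frac{1}{1-2^{-j}}\prod_{n\geq j}\zeta(n)^{-1}.$$
Substituting in $e(G)\leq d+2+\sum_{k\geq d+2}P(\tau_G>k)$ gives $e(G)\leq d+\kappa$.
\end{rem}

\end{document}
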